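\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=blue,citecolor=black]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\begin{document}

\title[Simultaneously preperiodic points without equidistribution]{Simultaneously preperiodic points in characteristic $p$ without equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial over $\overline{\mathbb F}_p$ for which $f-f(0)$ is not additive. Lee and Nam determined all pairs of points that are simultaneously preperiodic under $f(X)+\lambda$ for infinitely many $\lambda$. We give a short, self-contained proof of their theorem that uses neither equidistribution nor canonical heights. A Vandermonde determinant bounds the leading coefficient of any polynomial in $\lambda$ by its supremum on the common parameters, and three applications of this bound give the relation between the two points.
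\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

Fix a prime $p$ and an algebraically closed field $L$ containing $k:=\overline{\F}_p$. A polynomial $f\in k[X]$ of degree $d\ge2$ determines the family $f_\lambda(X):=f(X)+\lambda$, whose iterates we denote by $f_\lambda^n$. We say that $x\in L$ is \emph{preperiodic} under $f_\lambda$ when the sequence $(f_\lambda^n(x))_{n\ge0}$ takes only finitely many values. For $\alpha,\beta\in L$, we consider the parameter sets
\begin{equation*}
\PP_f(\alpha):=\{\lambda\in L:\alpha\text{ is preperiodic under }f_\lambda\},\quad
\Prep(f;\alpha,\beta):=\PP_f(\alpha)\cap\PP_f(\beta).
\end{equation*}
A polynomial $g$ is \emph{additive} when $g(X+Y)=g(X)+g(Y)$ holds identically. As in \cite{LN26}, put $D_Yf(X):=f(X+Y)-f(X)$ and
\begin{equation*}
G_f:=\{c\in k:D_cf(X)\in k\},\quad
E_f:=\{c\in G_f:(f-f(0))^n(c)\in G_f\text{ for all }n\ge0\},
\end{equation*}
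where the exponent again denotes iteration. Note that $D_cf(X)=f(c)-f(0)$ for $c\in G_f$.

Baker and DeMarco \cite{BD11} showed that two complex numbers $\alpha,\beta$ are both preperiodic under $X^d+\lambda$ for infinitely many $\lambda$ exactly when $\alpha^d=\beta^d$. In characteristic $p$, Ghioca \cite[Theorem 1.1]{Ghi24} settled the case $f=X^d$. Ghioca and Hsia \cite[Theorem 1.1]{GH} treated polynomials whose exponents satisfy a certain inequality, and Lee and Nam \cite[Theorem 1.4]{LN25} treated most of the remaining binomials. Lee and Nam then obtained the following general criterion, of which we give a new proof.

\begin{theorem}\label{thm11}
(\cite[Theorem 1.1]{LN26}) Suppose that $f\in k[X]$ has degree $d\ge2$ and that $f-f(0)$ is not additive. Then for any $\alpha,\beta\in L$, each of the statements below implies the other two:
\begin{enumerate}[label=(\roman*)]
\item $|\Prep(f;\alpha,\beta)|=\infty$;
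\item $\PP_f(\alpha)=\PP_f(\beta)$;
\item $f(\beta)-f(\alpha)\in E_f$, or both $\alpha$ and $\beta$ lie in $k$.
\end{enumerate}
\end{theorem}

The difficult implication is (i)$\Rightarrow$(iii). The proof in \cite{LN26}, like those of the earlier cases, starts from the equality of the local canonical heights of $\alpha$ and $\beta$ \cite[Theorem 2.13]{GH}. That equality rests on equidistribution on the Berkovich line \cite[Theorem 7.52]{BR10}. The proof then follows the degrees and leading coefficients of the polynomials
\begin{equation*}
P_n(T):=V_n(T)-U_n(T),\quad\text{where}\quad U_n(T):=f_T^n(\alpha),\quad V_n(T):=f_T^n(\beta),
\end{equation*}
as $n\to\infty$, and studies the orbits at several special parameters.

We work only with the parameters in $\Lambda:=\Prep(f;\alpha,\beta)$. Write $\lc H$ for the leading coefficient of a nonzero polynomial $H$, and $H'$ for its derivative. Suppose that $\Lambda$ is infinite, and take an absolute value with $C:=|\alpha|>1$. We show that $|U_n|=|V_n|=C$ on $\Lambda$, and that every $H$ satisfies
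\begin{equation}\label{eq1a}
|\lc H|\le\sup_{\lambda\in\Lambda}|H(\lambda)|,\quad\text{with strict inequality if $H$ and $f'$ are nonconstant.}
\end{equation}
Applying \eqref{eq1a} to $P_2$ and to one of its factors gives $e:=f(\beta)-f(\alpha)\in k$. Applying it to a quotient $P_{n+2}/P_{n+1}$ then gives $e\in E_f$. The quadratic case shows how this works.

\begin{example}\label{exmp12}
Take $f=X^2$ with $p$ odd, so that $P_1=e$ and $P_{n+1}=P_n(2U_n+P_n)$. On $\Lambda$ we have $|P_n|\le C$. If $1<|e|<C$, then $|P_2|=|e|C$ is too large. If $|e|=C$, then $|2U_1+e|=|P_2/e|\le1$ on $\Lambda$, contrary to \eqref{eq1a}. So $e$ has no poles, which means that $e\in k$. If $e\in k^*$, then $|P_2|=C$ and $|2U_2+P_2|=|P_3/P_2|\le1$ on $\Lambda$, again contrary to \eqref{eq1a}. Hence $e=0$.
\end{example}

The non-strict part of \eqref{eq1a} is a function field form of Fekete's theorem \cite{Fek23}, and we prove it by his determinant method; see Baker and Hsia \cite{BH05} for transfinite diameters in arithmetic dynamics. From \cite{LN26} we take the division into the steps $e\in k$ and $e\in E_f$, as well as the idea of bounding $\lc P_n$, which is done there by means of local heights \cite[Proposition 2.5]{LN26}.

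Section \ref{Sec2} contains the basic facts on preperiodic parameters and the proof of \eqref{eq1a}. In Section \ref{Sec3}, we carry out the two steps and deduce Theorem \ref{thm11}. None of the results cited above is used in the proofs. We do not treat the colliding orbits problem of \cite[Section 4]{LN26}.

\section{Orbit and coefficient estimates}\label{Sec2}

Throughout, $f$ is as in Theorem \ref{thm11}. For $n\ge1$, the polynomial $U_n$ has degree $d^{n-1}$ and leading coefficient in $k^*$. We have $U_1=T+f(\alpha)$, $P_1=e$, and
\begin{equation}\label{eq2a}
P_{n+1}=f(U_n+P_n)-f(U_n),\quad U_{n+1}'=f'(U_n)U_n'+1.
\end{equation}

\subsection{Preperiodic parameters}\label{Sub21}

The two lemmas of this subsection are standard (compare \cite{Ghi24,GH}), and their proofs are included only for completeness.

\begin{lemma}\label{lem21}
Let $\alpha\in L$.
\begin{enumerate}[label=(\alph*)]
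\item If $\lambda\in\PP_f(\alpha)$, then $\lambda$ is integral over $k[\alpha]$ and $\alpha$ is integral over $k[\lambda]$.
\item If $\alpha\in k$, then $\PP_f(\alpha)$ equals $k$.
\item The set $\PP_f(\alpha)$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pair $(\alpha,\lambda)$ is a zero of $f_T^n(X)-f_T^m(X)\in k[X,T]$ for some $n>m\ge0$. The leading coefficient of this polynomial with respect to either variable lies in $k^*$.

(b) Part (a) gives $\PP_f(\alpha)\subseteq k$. Conversely, for $\lambda\in k$ the orbit of $\alpha$ stays in a finite field.

(c) The only parameter at which $\alpha$ is fixed is $\lambda_0:=\alpha-f(\alpha)$. Put $\eta:=f'(\alpha)$, and let $\ell$ be a prime. By \eqref{eq2a}, we have $U_\ell'(\lambda_0)=1+\eta+\cdots+\eta^{\ell-1}$. This sum vanishes only if $\eta$ has multiplicative order $\ell$, or if $\eta=1$ and $\ell=p$. So for all primes $\ell$ with at most one exception, $\lambda_0$ is a simple root of $U_\ell-\alpha$. Since $\deg U_\ell\ge2$, there is another root, and at that parameter $\alpha$ has exact period $\ell$. Different primes give different parameters.
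\end{proof}

From here through Proposition \ref{prop32}, we assume that $\Lambda=\Prep(f;\alpha,\beta)$ is infinite and that $\alpha\notin k$. Let $K$ be the algebraic closure of $k(\alpha)$ in $L$. By Lemma \ref{lem21}(a), the point $\beta$ and all elements of $\PP_f(\alpha)$ are integral over $k[\alpha]$, and so they lie in $K$. Fix any absolute value $|\cdot|$ on $K$ with
\begin{equation*}
C:=|\alpha|>1.
\end{equation*}
It is nonarchimedean and trivial on $k$. Hence every nonzero $g\in k[X]$ satisfies
\begin{equation}\label{eq2b}
|g(x)|=|x|^{\deg g}\quad\text{if }|x|>1,\qquad |g(x)|\le1\quad\text{if }|x|\le1.
\end{equation}

\begin{lemma}\label{lem22}
If $\lambda\in\PP_f(\alpha)$, then $|\lambda|=C^d$, and every $x\in K$ that is preperiodic under $f_\lambda$ has $|x|=C$.
\end{lemma}

\begin{proof}
Put $R:=\max(1,|\lambda|^{1/d})$. If $|x|>R$, then $|f_\lambda^n(x)|=|x|^{d^n}$ for all $n$, so $x$ is not preperiodic. In particular, $R\ge C>1$ and $|\lambda|=R^d$. Now let $x$ be preperiodic. Then so is $f_\lambda(x)$, whence $|f(x)+\lambda|\le R<|\lambda|$. This forces $|f(x)|=R^d$, and $|x|=R$ by \eqref{eq2b}. Taking $x=\alpha$ shows that $R=C$.
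\end{proof}

In particular,
\begin{equation}\label{eq2c}
|U_n(\lambda)|=C\quad(\lambda\in\PP_f(\alpha)),\qquad |P_n(\lambda)|\le C\quad(\lambda\in\Lambda)
\end{equation}
for all $n\ge1$. Since $\Lambda$ is bounded, $\|H\|:=\sup_{\lambda\in\Lambda}|H(\lambda)|$ is finite for every $H\in K[T]$.

\subsection{Vandermonde determinants and leading coefficients}\label{Sub22}

\begin{lemma}\label{lem23}
Let $Q\in K[T]$ have degree $m\ge1$ and $|\lc Q|=1$, and let $r>0$. If $\lambda_1,\ldots,\lambda_N\in\PP_f(\alpha)$ are distinct and $|Q(\lambda_j)|\le r$ for all $j$, then
\begin{equation*}
\log\prod_{i<j}|\lambda_j-\lambda_i|\le\frac{\log r}{2m}N^2+O(N),
\end{equation*}
where the implied constant depends only on $m$, $r$, $C$ and $d$.
\end{lemma}

\begin{proof}
For $0\le i<N$, write $i=am+b$ with $0\le b<m$, and put $Q_i:=Q^aT^b$, where $Q^a$ is an ordinary power. Then $\deg Q_i=i$ and $|\lc Q_i|=1$. By row operations, $\det(Q_i(\lambda_j))$ therefore has the same absolute value as the Vandermonde determinant $\det(\lambda_j^i)=\prod_{i<j}(\lambda_j-\lambda_i)$. Lemma \ref{lem22} gives $|Q_i(\lambda_j)|\le r^{\lfloor i/m\rfloor}C^{dm}$, so the ultrametric inequality yields
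\begin{equation*}
\prod_{i<j}|\lambda_j-\lambda_i|\le C^{dmN}\prod_{i=0}^{N-1}r^{\lfloor i/m\rfloor}.
\end{equation*}
Finally, $\sum_{i<N}\lfloor i/m\rfloor=N^2/(2m)+O(N)$.
\end{proof}

\begin{proposition}\label{prop24}
Let $H\in K[T]$ be nonzero.
\begin{enumerate}[label=(\alph*)]
\item We have $|\lc H|\le\|H\|$.
\item If $H$ and $f'$ are both nonconstant, then $|\lc H|<\|H\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
There is nothing to prove for constant $H$, so we may take $H$ to be monic of degree $m\ge1$.

(a) Suppose that $\|H\|<r<1$. Choose distinct $\lambda_1,\ldots,\lambda_N\in\Lambda$, and put $\delta:=\prod_{i<j}(\lambda_j-\lambda_i)$. Let $F\subset K$ be a finite normal extension of $k(\alpha)$ containing $\beta,\lambda_1,\ldots,\lambda_N$, and let $\Gamma:=\Aut(F/k(\alpha))$. Since $\delta$ is nonzero and integral over $k[\alpha]$, its norm from $F$ to $k(\alpha)$ is a nonzero element of $k[\alpha]$, and thus has absolute value at least $1$. This norm is a positive power of $\prod_{\tau\in\Gamma}\tau(\delta)$, so
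\begin{equation}\label{eq2d}
0\le\frac1{|\Gamma|}\sum_{\tau\in\Gamma}\log|\tau(\delta)|.
\end{equation}

Fix $n\ge1$. For every $\tau\in\Gamma$, the points $\tau(\lambda_j)$ lie in $\PP_f(\alpha)$, so by \eqref{eq2c} Lemma \ref{lem23} applies to them with the polynomial $U_n$ and the bound $C$. If $\tau(\beta)=\beta$, then these points lie in $\Lambda$, and the lemma also applies with the polynomial $H$ and the bound $r$. The stabilizer of $\beta$ in $\Gamma$ has index at most $s:=[k(\alpha,\beta):k(\alpha)]$, which does not depend on $N$. As $\log r<0<\log C$, \eqref{eq2d} gives
\begin{equation*}
0\le\left(\frac{\log r}{2ms}+\frac{\log C}{2d^{n-1}}\right)N^2+O(N),
\end{equation*}
with an implied constant independent of $N$. Choose $n$ so large that the coefficient of $N^2$ is negative. Since $\Lambda$ is infinite, we may then let $N\to\infty$, and we reach a contradiction.

(b) We first show that $\Lambda$ can be covered by finitely many disks of arbitrarily small radius. Let $\lambda\in\Lambda$. Since $f'$ is nonconstant, \eqref{eq2b} and \eqref{eq2c} give $|f'(U_n(\lambda))|\ge C$ for all $n\ge1$. Starting from $U_1'=1$, the recurrence \eqref{eq2a} then gives $|U_n'(\lambda)|\ge C^{n-1}$. Summing over the roots $z$ of $U_n$ with multiplicity, we find
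\begin{equation*}
\left|\sum_z\frac1{\lambda-z}\right|=\left|\frac{U_n'(\lambda)}{U_n(\lambda)}\right|\ge C^{n-2}.
\end{equation*}
Hence $\Lambda$ is covered by the closed disks of radius $C^{2-n}$ about the roots of $U_n$, as required.

Now $H$ is uniformly continuous on the bounded set $\Lambda$. So there are $\mu_1,\ldots,\mu_t\in\Lambda$ such that each $\lambda\in\Lambda$ satisfies $|H(\lambda)-H(\mu_i)|\le1/2$ for some $i$. If $\|H\|\le1$, then the monic polynomial $\widetilde H:=\prod_{i=1}^t(H-H(\mu_i))$ has $\|\widetilde H\|\le1/2$, which contradicts (a).
\end{proof}

\section{The difference of the two orbits}\label{Sec3}

We now apply Proposition \ref{prop24} to $e=f(\beta)-f(\alpha)$. The first step is to show that $e$ has no poles. Its proof uses an escape radius for the map $y\mapsto f(x+y)-f(x)$, a device taken from \cite[Lemma 3.1]{LN26}. Here the radius turns out to be $|e|$ itself.

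\begin{proposition}\label{prop31}
We have $|e|\le1$.
\end{proposition}

\begin{proof}
Write
\begin{equation*}
f(X+Y)-f(X)=\sum_{i=0}^mB_i(Y)X^i,\quad B_i\in k[Y],\quad B_m\ne0.
\end{equation*}
Then $B_0=f-f(0)$, every $B_i$ vanishes at $0$, and $\deg B_i<d$ for $i\ge1$. We have $m\ge1$, because $f-f(0)$ is not additive.

Suppose that $|e|>1$. By \eqref{eq2b}, the polynomial $g:=D_ef$ has degree $m$, and its leading coefficient $u:=B_m(e)$ satisfies
\begin{equation}\label{eq3a}
|u|=|e|^{\deg B_m}\ge|e|>1.
\end{equation}
Since $U_1$ is monic and linear, $P_2=g(U_1)$ also has degree $m$ and leading coefficient $u$.

We claim that every root $w$ of $g$ satisfies $|w|\ge C$. Otherwise $|U_1-w|=C$ on $\Lambda$, by \eqref{eq2c}. The polynomial $P_2/(U_1-w)$ is then bounded by $1$ on $\Lambda$ and has leading coefficient $u$, contrary to Proposition \ref{prop24}(a). This proves the claim. Expanding $g(X)=g(0)\prod_w(1-X/w)$ and using $|g(0)|=|e|^d$, we obtain
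\begin{equation*}
|B_i(e)|\,C^i\le|e|^d\quad(0\le i\le m).
\end{equation*}

Let $x,y\in K$ with $|x|=C$ and $|y|>|e|$. For each $i\ge1$ with $B_i\ne0$, we have
\begin{equation*}
|B_i(y)x^i|=|y/e|^{\deg B_i}\,|B_i(e)|\,C^i<|y/e|^d\,|e|^d=|B_0(y)|,
\end{equation*}
and therefore $|f(x+y)-f(x)|=|y|^d$. If some $\lambda\in\Lambda$ had $|P_2(\lambda)|>|e|$, then \eqref{eq2a} would give $|P_{n+1}(\lambda)|=|P_n(\lambda)|^d$ for all $n\ge2$, contrary to \eqref{eq2c}. Thus $\|P_2\|\le|e|$. Together with \eqref{eq3a} and Proposition \ref{prop24}(a), this yields
\begin{equation*}
|e|\le|e|^{\deg B_m}=|\lc P_2|\le\|P_2\|\le|e|.
\end{equation*}
Hence $\deg B_m=1$ and $|\lc P_2|=\|P_2\|$. The first equality shows that the monomial $X^mY$ occurs in $f(X+Y)-f(X)$. The coefficient of $Y$ in this polynomial is $f'(X)$, so $f'$ is nonconstant. The second equality now contradicts Proposition \ref{prop24}(b).
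\end{proof}

\begin{proposition}\label{prop32}
If $e\in k$, then $e\in E_f$.
\end{proposition}

\begin{proof}
It suffices to show that if $P_n=c\in k$ for some $n\ge1$, then $c\in G_f$. Indeed, we then have $P_{n+1}=f(c)-f(0)\in k$, and induction from $P_1=e$ gives $e\in E_f$.

So let $P_n=c\in k$, and suppose that $g:=D_cf\in k[X]$ is nonconstant. Since $P_{n+1}=g(U_n)$, we have $|P_{n+1}|=C^{\deg g}$ on $\Lambda$. By \eqref{eq2c}, it follows that
\begin{equation}\label{eq3b}
\deg g=1,\qquad |P_{n+1}(\lambda)|=C\quad(\lambda\in\Lambda).
\end{equation}
In particular $f'(X+c)-f'(X)=g'\ne0$, so $f'$ is nonconstant.

Write $f(X+Y)-f(X)=Y\sum_{i,j}a_{ij}X^iY^j$, where $a_{ij}\in k$, $0\le j\le d-1$ and $a_{0,d-1}\ne0$. By \eqref{eq2a},
\begin{equation*}
H:=\frac{P_{n+2}}{P_{n+1}}=\sum_{i,j}a_{ij}U_{n+1}^iP_{n+1}^j.
\end{equation*}
The product $U_{n+1}^iP_{n+1}^j$ has degree $(di+j)d^{n-1}$ and leading coefficient in $k^*$. These degrees are pairwise distinct because $0\le j\le d-1$. Hence $H$ is a nonconstant polynomial with $|\lc H|=1$. But \eqref{eq2c} and \eqref{eq3b} give $\|H\|\le1$, which contradicts Proposition \ref{prop24}(b).
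\end{proof}

\subsection{Proof of Theorem \ref{thm11}}\label{Sub31}

We now drop the standing assumptions of Subsection \ref{Sub21}. The short argument for (iii)$\Rightarrow$(ii) is the one given in \cite{LN26}.

\begin{proof}[Proof of Theorem \ref{thm11}]
(i)$\Rightarrow$(iii). By Lemma \ref{lem21}(a), both $\beta$ and $e$ are integral over $k[\alpha]$. If $\alpha\in k$, then $\beta\in k$ and we are done. So let $\alpha\notin k$, and let $K$ be the algebraic closure of $k(\alpha)$ in $L$. For every $x\in K\setminus k$, the place at infinity of $k(x)$ extends to an absolute value on $K$ with $|x|>1$.

If $e\notin k$, choose an absolute value with $|e|>1$. The integrality of $e$ over $k[\alpha]$ forces $|\alpha|>1$, and Proposition \ref{prop31} gives a contradiction. Hence $e\in k$. Proposition \ref{prop32}, applied with any absolute value for which $|\alpha|>1$, now gives $e\in E_f$.

(iii)$\Rightarrow$(ii). When $\alpha,\beta\in k$, both sets equal $k$ by Lemma \ref{lem21}(b). When $e\in E_f$, the recurrence \eqref{eq2a} shows that $P_n$ is the constant $(f-f(0))^{n-1}(e)$ for each $n\ge1$. These constants lie in the finite field generated by $e$ and the coefficients of $f$. Thus for any $\lambda\in L$, the differences $f_\lambda^n(\beta)-f_\lambda^n(\alpha)$ take only finitely many values, and the two orbits are either both finite or both infinite.

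(ii)$\Rightarrow$(i). In this case $\Prep(f;\alpha,\beta)=\PP_f(\alpha)$, which is infinite by Lemma \ref{lem21}(c).
\end{proof}

\end{document}
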